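\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Sorting by a Rotation and a Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The directed and the undirected Cayley graph of $S_n$, with respect to the
cycle $(1\,2\,\ldots\,n)$ and the transposition $(1\,2)$, are realized as
Schreier graphs of an extended affine Weyl group. Estimates of Coxeter length
then yield both diameters. For $n\ge 6$ the directed diameter is
$(3n^2-8n+12)/4$ if $n$ is even and $(3n^2-8n+9)/4$ if $n$ is odd; this solves
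a problem of Glushkov from 1968. For $n\ge 7$ the undirected diameter is
$n(n-1)/2$, as conjectured.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1968 Glushkov~\cite{Gl} asked how many factors may be needed to write a
permutation of $n$ letters as a product of copies of the cycle
$\sigma=(1\,2\,\ldots\,n)$ and the transposition $(1\,2)$. This number is the
diameter of a directed Cayley graph of $S_n$; see~\cite{GZ} for a survey.
Zubov~\cite{Z1} proved that it is asymptotic to $3n^2/4$. The exact value has
remained open, and a formula was conjectured by Chervov et al.~\cite{C2} on the
basis of computations. When $\sigma^{-1}$ is also allowed, the diameter is
conjectured to be $n(n-1)/2$~\cite[A186783]{OEIS}. In that case the order of
magnitude goes back to~\cite{BKL}, the best upper bound to date is
$n(n-1)/2+3n$~\cite{C1}, and the lower bound $n(n-1)/2$ was recently given by
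Antiufeev~\cite{An}.

Both conjectures are proved below (Theorems~\ref{t.directed}
and~\ref{t.undirected}). The approach is the one used by Adin, Firer and
Roichman~\cite{AFR} for flips of triangle-free triangulations: present the
graph as a Schreier graph of an affine Weyl group, read distances from the
Coxeter lengths of explicit coset representatives, and compare representatives
related by a rotation. Here a distance splits into a Coxeter length and the
cost of a transportation problem on a cycle of length $n-1$. A cyclic family of
representatives is shown to contain one for which the sum is small enough.

Some of the tools have other sources. Sorting by cyclically adjacent
transpositions was described through displacement vectors by Jerrum~\cite{Je},
and generalized inversions were applied to the present generators by
Zubov~\cite{Z2}. Lemma~\ref{l.window} refines the deletion argument of van
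Zuylen, Bieron, Schalekamp and Yu~\cite{ZBSY}. Lemma~\ref{l.reversing} is
known~\cite{Z3,AAR}. The splicing of tours in Lemma~\ref{l.routing} is familiar
from the robot arm problems of Atallah and Kosaraju~\cite{AK}.

\section{Basic Concepts}

Let $n\ge 4$ and $N:=n-1$. For an integer $x$, let $\|x\|$ be the distance from
$x$ to the nearest multiple of $N$. Intervals are intervals of integers.

\begin{defn}
The {\em moves} $L$, $R$ and $X$ take a permutation
$\pi=[\pi_1,\ldots,\pi_n]$ to
$$
[\pi_2,\ldots,\pi_n,\pi_1],\qquad [\pi_n,\pi_1,\ldots,\pi_{n-1}],\qquad
[\pi_n,\pi_2,\ldots,\pi_{n-1},\pi_1],
$$
respectively. Let $|\pi|$ be the least number of moves that take $\pi$ to the
identity, and $|\pi|^+$ the least number when only $L$ and $X$ are allowed.
\end{defn}

The moves are the right multiplications by $\sigma$, $\sigma^{-1}$ and
$(1\,n)$. Conjugation by $\sigma$ turns $(1\,n)$ into $(1\,2)$, and Cayley
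graphs are vertex transitive. Hence:

\begin{observation}
Let $\Gamma_n^+$ and $\Gamma_n$ be the directed and the undirected Cayley graph
of $S_n$ with respect to $\sigma$ and $(1\,2)$. Then
$$
\diam(\Gamma_n^+)=\max_\pi|\pi|^+,\qquad \diam(\Gamma_n)=\max_\pi|\pi|.
$$
\end{observation}

For a given $\pi$ write $\delta_i:=\pi_i-i$. Thus $|\delta_i|\le N$ and
$\sum_i\delta_i=0$.

\section{Group Action by Moves}

\subsection{The $\hS_n$-Action}

Let $\hS_n$ be the group of bijections $f:\Z\to\Z$ satisfying
$f(i+n)=f(i)+n$. It is generated by the shift $\rho(i):=i+1$ and by the
elements $s_j$, which exchange $j+kn$ with $j+1+kn$ for all $k$. The map
$$
m(f):=\frac1n\sum_{i=1}^n(i-f(i))
$$
is a homomorphism onto $\Z$. Its kernel is the affine Weyl group $\tA_{n-1}$,
with Coxeter generators $s_0,\ldots,s_{n-1}$.

Reduction modulo $n$ gives a right action of $\hS_n$ on $S_n$, in which $\rho$,
$\rho^{-1}$ and $s_0$ act as $L$, $R$ and $X$. The stabilizer of any
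permutation is the subgroup of translations, isomorphic to $\Z^n$. The coset
corresponding to $\pi$ consists of the {\em lifts} of $\pi$, namely the
elements $f$ with $f(i)\equiv\pi_i\pmod n$. The moves act on $\hS_n$ itself by
right multiplication.

A {\em token} of $f$ is a residue class of positions modulo $n$; under a move
it travels with its entry. In particular, $0$ and $n$ name the same token. We
say that $i$ {\em overtakes} $j$, or that $(i,j)$ is an {\em inversion}, if
$i<j$ and $f(i)>f(j)$. Let $\ell(f)$ be the number of inversions up to
translation by $n$. It is invariant under multiplication by $\rho$ on either
side, and on $\tA_{n-1}$ it is the Coxeter length~\cite[\S8.3]{BB}. For odd $n$
the cycle $\sigma$ is even, which gives:

\begin{observation}\label{o.parity}
If $n$ is odd then $\ell(f)$ has the parity of $\pi$, for every lift $f$ of
$\pi$.
\end{observation}

The {\em displacement} of token $i$ is $d_i:=f(i)-i+m(f)$. The $n$
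displacements sum to zero, and
\begin{equation}\label{e.disp}
d_i=\#\{j:\ i\text{ overtakes }j\}-\#\{j:\ j\text{ overtakes }i\}.
\end{equation}
Indeed, both sides vanish at the identity and change in the same way under each
move.

\subsection{Coset Representatives}

Let $\lambda(i):=i-\lceil i/n\rceil$. This map is nondecreasing and onto, with
$\lambda(i+n)=\lambda(i)+N$ and $\lambda(i)=i-1$ for $1\le i\le n$. Its fibres
are singletons, except for $\lambda^{-1}(kN)=\{kn,kn+1\}$.

\begin{defn}
The {\em charge} of token $i$ in $f$ is
$c_i=c_i(f):=m(f)+\lambda(f(i))-\lambda(i)$.
\end{defn}

\begin{claim}\label{c.lifts}
Let $t\in\Z$ and $\kappa\in\Z^n$, and put $q:=t-\sum_i\kappa_i$ and
$e_i:=t+\delta_i-n\kappa_i$. The lift of $\pi$ given by
$f(i)=\pi_i-n(\kappa_i+q)$, $1\le i\le n$, satisfies
$$
c_i=t+\delta_i-N\kappa_i,\qquad m(f)=\sum_{i=1}^n c_i=t+Nq,\qquad d_i=e_i-q.
$$
Every lift $f$ has this form, for any prescribed $t\equiv m(f)\pmod N$.
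\end{claim}

\begin{proof}
If $f(i)=\pi_i-nk_i$ then $m(f)=\sum_ik_i$ and $c_i=m(f)+\delta_i-Nk_i$.
Substituting $k_i=\kappa_i+q$ gives the formulas. Conversely, given $f$ and
$t$, take $q=(m(f)-t)/N$ and $\kappa_i=k_i-q$.
\end{proof}

\subsection{Length}

To {\em delete} a token from $f$, remove its positions and its entries and
renumber the remaining ones in order. The result lies in $\hS_{n-1}$, and its
inversions are those of $f$ which do not involve the token. In this subsection
$n$ is any positive integer.

\begin{lemma}\label{l.window}
Let $\alpha,\beta\ge0$ be integers with $\alpha+\beta=n-1$. Assume that $u\ge0$
tokens of $f$ have displacement $\beta+1$, and all others have displacement in
$[-\alpha,\beta]$. Then
$$
\ell(f)\le\alpha\beta+u.
$$
The same holds with $-\alpha-1$ in place of $\beta+1$.
\end{lemma}

\begin{proof}
The map $f(i)\mapsto-f(-i)$ preserves length and negates displacements, so it
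suffices to prove the first statement. Use induction on $n$, the case $n=1$
being trivial.

Let $z$ have maximal displacement $b\ge0$. An inversion $(i,j)$ satisfies
$d_i-d_j>j-i$, and any two displacements differ by at most $n$. Hence nothing
overtakes $z$, while $z$ overtakes at most one position of each token $j$, and
does so only if $d_j\le b-2$. It does overtake token $j$ if $d_j\le b-(n-1)$:
for the position $j$ with $z<j<z+n$ we then have
$f(j)-f(z)=(j-z)-(b-d_j)\le0$. By~(\ref{e.disp}), deleting $z$ lowers the
length by $b$, raises the displacement of each overtaken token by $1$, and
leaves the other displacements unchanged.

Suppose that $u=0$. By symmetry we may assume $\beta\le\alpha$, so that
$b\le\beta\le(n-1)/2$. All displacements lie in $[b-(n-1),b]$, and after the
deletion they lie in $[b-(n-2),b]$. Thus
$$
\ell(f)\le b+(n-2-b)b=b(n-1-b)\le\alpha\beta.
$$

Suppose that $u>0$. Then $b=\beta+1$, and $\alpha\ge1$ since the displacements
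sum to zero. After the deletion $u-1$ tokens have displacement $\beta+1$, and
the others have displacement in $[-\alpha+1,\beta]$. Thus
$\ell(f)\le(\beta+1)+(\alpha-1)\beta+(u-1)=\alpha\beta+u$.
\end{proof}

\begin{lemma}\label{l.reversing}
If $f$ is a lift of a cyclic shift of $[n,n-1,\ldots,1]$ then
$\ell(f)\ge\lfloor(n-1)^2/4\rfloor$.
\end{lemma}

\begin{proof}
Join two tokens if there is no inversion between them. A triangle
$i<j<k<i+n$ would satisfy $f(i)<f(j)<f(k)<f(i)+n$, whereas $f$ reverses the
cyclic order of every triple. By Mantel's theorem, a triangle-free graph has at
most $\lfloor n^2/4\rfloor$ edges. Hence
$\ell(f)\ge\binom n2-\lfloor n^2/4\rfloor=\lfloor(n-1)^2/4\rfloor$.
\end{proof}

\section{The Cayley Graphs: Algebraic Description}

A word in the moves {\em sorts} $f\in\hS_n$ if it takes $f$ to the identity.
Let $r(f)$ be the least total number of letters $L$ and $R$ in such a word.
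Call $f$ {\em sortable} if it is sorted by a word in $L$ and $X$ alone. Since
$m(f\rho)=m(f)-1$, a word of this kind contains exactly $m(f)$ letters $L$.

\begin{proposition}\label{p.distance}
For every $\pi\in S_n$,
\begin{align*}
|\pi|&=\min\{\ell(f)+r(f):\ f\text{ a lift of }\pi\},\\
|\pi|^+&=\min\{\ell(f)+m(f):\ f\text{ a sortable lift of }\pi\}.
\end{align*}
\end{proposition}

\begin{proof}
A word takes $\pi$ to the identity exactly when it sorts some lift $f$ of
$\pi$. Since $\rho^js_0\rho^{-j}=s_j$, the product of such a word is
$s_{j_1}\cdots s_{j_k}\rho^{m(f)}$, with one factor $s_j$ for each letter $X$.
The element $s_{j_1}\cdots s_{j_k}$ has length $\ell(f)$, so $k\ge\ell(f)$. In
a Coxeter group every word contains a reduced subword with the same
product~\cite[\S1.4]{BB}. We may therefore erase all but $\ell(f)$ of the
letters $X$, keep the rotations, and still sort $f$.
\end{proof}

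The effect of the moves on charges is immediate from the definition.

\begin{observation}\label{o.moves}
The move $X$ changes the charge of no token. The move $L$ lowers by $1$ the
charge of the token leaving position $1$, and $R$ raises by $1$ the charge of
the token leaving position $0$; no other charge changes. All charges vanish if
and only if $f$ is the identity or $s_0$.
\end{observation}

This has a convenient picture. Take a cycle of $N$ {\em cells}, labeled by
$\Z_N$. After a word in which the number of $L$'s minus the number of $R$'s is
$x$, place the token now in position $j$ in the cell $x+\lambda(j)$. One cell,
the {\em pointer}, holds two tokens, and every other cell holds one. The move
$L$ carries a token from the pointer to the next cell, which becomes the
pointer; $R$ does the same backwards; and $X$ only selects the token to be
carried. So let a {\em step} carry either token of the pointer to either
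adjacent cell, and let a {\em play} for $f$ be a sequence of steps in which
token $i$ starts in cell $\lambda(i)$ and makes net progress $c_i(f)$.

\begin{observation}\label{o.play}
$r(f)$ is the least number of steps in a play for $f$.
\end{observation}

We call $\lambda(i)+c_i=m(f)+\lambda(f(i))$ the {\em target} of $i$. Modulo
$N$, the cell $m(f)$ is the target of two tokens and every other cell is the
target of one.

\section{The Directed Graph: Diameter}

\begin{theorem}\label{t.directed}
For every $n\ge6$,
$$
\diam(\Gamma_n^+)=
\begin{cases}
(3n^2-8n+12)/4,& n\text{ even},\\
(3n^2-8n+9)/4,& n\text{ odd}.
\end{cases}
$$
\end{theorem}

Let $\eta:=1$ if $N$ is even and $\eta:=0$ if $N$ is odd. The value in the
theorem is
$$
D_n:=\binom N2+\left\lfloor\frac{N^2}4\right\rfloor+2-\eta.
$$

\subsection{Proof of Theorem~\ref{t.directed}}\

We first find the obstruction to sortability. It affects at most one member of
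a cyclic family of $N$ lifts, and the upper bound (Lemma~\ref{l.upper1}) comes
from a suitable choice among the others. The lower bound
(Lemma~\ref{l.lower1}) uses a permutation for which the obstruction does occur.

\subsubsection{Distance}

By Observation~\ref{o.moves}, a sortable element has nonnegative charges. Call
$f$ {\em blocked} if its charges are nonnegative but it is not sortable.

\begin{lemma}\label{l.blocked}
Let $f$ be blocked, and let $p\in[0,N-1]$ be the residue of $m(f)$ modulo $N$.
Then $p\le N-2$, one of $c_0,c_1$ is zero, and $c_0+c_1+\cdots+c_{p+1}=p$.
\end{lemma}

\begin{proof}
Repeat the following: apply $X$ if the entry in position $0$ exceeds the entry
in position $1$; then apply $L$ if the charge in position $1$ is positive, and
stop otherwise. The charges stay nonnegative. Let $g_k$ be the element reached
after $k$ moves $L$ and the following comparison, and suppose that the process
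stops at $g=g_k$.

Since $g(0)<g(1)$, we have $0\le c_0(g)\le c_1(g)=0$. If $m(g)=0$ then all
charges vanish and $g$ is the identity, contrary to assumption. So $m(g)>0$.
Moreover $\lambda(g(0))=\lambda(g(1))=-m(g)$, which forces
\begin{equation}\label{e.stop}
m(g)=jN,\qquad g(1)=1-jn\qquad\text{for some }j\ge1.
\end{equation}

By induction on $i\le\min\{k,N-1\}$, the entries $g_i(-i),\ldots,g_i(1)$ are a
rearrangement of $f(0),\ldots,f(i+1)$, and $g_i(1)$ is the largest of them. For
$i=N-1$ they fill a whole period, so that $g_i(1)$ exceeds every entry to its
left. This last property is preserved by each later round. Thus, if $k\ge N-1$,
then $g(1)$ is the largest of the $n$ distinct integers $g(2-n),\ldots,g(1)$.
These have the same sum as $2-n-m(g),\ldots,1-m(g)$, so $g(1)\ge1-jN$,
contradicting~(\ref{e.stop}). Therefore $k\le N-2$, and $k=p$ because
$m(f)=k+jN$.

Write $m=m(f)$. For $0\le i\le p+1$ we have $f(i)\le g(1)$ and $c_i\ge0$, so
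$\lambda(f(i))\in[-m,p-m]$. The only multiple of $N$ in this interval is $p-m$,
so its preimage under $\lambda$ has exactly $p+2$ elements. It follows that the
targets of $0,\ldots,p+1$ are $0,1,\ldots,p,p$ in some order. Their initial
cells are $0,0,1,\ldots,p$. Subtracting, the charges sum to $p$. The token with
target $0$ must start in cell $0$, and has charge zero.
\end{proof}

\subsubsection{Diameter: Upper Bound}

Fix $\pi$. For $0\le t<N$ let $f_t$ be the lift given by Claim~\ref{c.lifts}
with $\kappa_i=\lfloor(t+\delta_i)/N\rfloor$. Its charges are the residues of
$t+\delta_i$ in $[0,N-1]$. Reading subscripts $t$ modulo $N$, define
\begin{align*}
\mu_t&:=m(f_t)-\binom N2,& w_t&:=\#\{i:\ c_i(f_t)=N-1\},\\
\eps_t&:=\ell(f_t)-\lfloor N^2/4\rfloor,& v_t&:=\#\{i:\ \delta_i=N-t\},
\end{align*}
where $i$ ranges over $[1,n]$ and $t$ over $[0,N-1]$.

\begin{lemma}\label{l.family}
The lifts $f_t$ have the following properties.
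\begin{itemize}
\item[1.] $\mu_t\equiv t-\binom N2\pmod N$, $\ \sum_t\mu_t=\binom N2$, and
$\mu_{t+1}=\mu_t+n-Nw_t$.
\item[2.] $\eps_t\le w_t$ and $\eps_t\le v_t\le w_{t-1}$. If $N$ is even and
$\mu_t<N/2$ then $\eps_t\le v_t-1$.
\item[3.] At most one of the $f_t$ is blocked.
\end{itemize}
\end{lemma}

\begin{proof}
When $t$ increases by $1$, each charge increases by $1$ modulo $N$. In
particular, each token takes every charge in $[0,N-1]$ once. Together with
Claim~\ref{c.lifts}, this gives part~1.

Since $\kappa_i\in\{-1,0,1\}$, the numbers $e_i=c_i-\kappa_i$ lie in $[-1,N]$.
The value $N$ occurs at most $w_t$ times. The value $-1$ occurs exactly $v_t$
times, at tokens of charge $0$; hence $v_t\le w_{t-1}$. Also
$q=\lfloor m(f_t)/N\rfloor\in[0,N-1]$ and $d_i=e_i-q$. The two forms of
Lemma~\ref{l.window} give
$$
\ell(f_t)\le(q+1)(N-1-q)+w_t,\qquad \ell(f_t)\le q(N-q)+v_t.
$$
Both products are at most $\lfloor N^2/4\rfloor$. If $\mu_t<N/2$ then $q<N/2$,
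and for even $N$ the second product is at most $N^2/4-1$. This proves part~2.

Suppose that $f_t$ and $f_{t'}$ are blocked, with $0\le t'<t<N$. By
Lemma~\ref{l.blocked}, one of the tokens $0,1$ has charge $0$ in $f_t$. Its
charge in $f_{t'}$ is $N-t+t'>t'$, which contradicts the same lemma for
$f_{t'}$.
\end{proof}

\begin{lemma}\label{l.upper1}
Let $n\ge6$. For every $\pi$ there is a sortable $f_t$ with
$\mu_t+\eps_t\le2-\eta$. Consequently $|\pi|^+\le D_n$.
\end{lemma}

The first assertion is proved in the Appendix (Section~\ref{s.appendix}), by
examining the values of $t$ for which $\mu_t$ is smallest. The second follows
by Proposition~\ref{p.distance}.

\subsubsection{Diameter: Lower Bound}

Let $h:=\lfloor n/2\rfloor$.

\begin{lemma}\label{l.lower1}
Let $n\ge6$ and
$$
\pi=
\begin{cases}
[n-1,\,n,\,n-2,\,n-3,\ldots,1],& n\text{ even},\\
[n,\,h+1,\,n-1,\,n-2,\ldots,h+2,\,h,\,h-1,\ldots,1],& n\text{ odd}.
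\end{cases}
$$
Then $|\pi|^+\ge D_n$.
\end{lemma}

\begin{proof}
Let $f$ be a sortable lift, and write $m(f)=\binom N2+\mu$. We first show that
$\mu\ge1$. By Claim~\ref{c.lifts}, either $f=f_t$ or $\mu\ge\mu_t+N$, where
$t\equiv m(f)\pmod N$.

For even $n$ the numbers $\delta_i$ are $N-1,N-1,N-4,N-6,\ldots,-N$. Modulo $N$
the residue $-1$ occurs three times, $-2$ does not occur, and every other
residue occurs once. Hence $\mu_1=1-N$, and Lemma~\ref{l.family}(1) gives
$\mu_t=t$ for $2\le t\le N$. So $\mu\le0$ implies $f=f_1$. But $f_1$ has
$c_0=1$ and $c_1=c_2=0$. After the first move $L$, the tokens in positions $0$
and $1$ both have charge zero, so no further $L$ is possible. Since
$m(f_1)=\binom{N-1}2>1$, the lift $f_1$ is blocked.

For odd $n$ the numbers $\delta_i$ are
$N,\ h-1,\ N-3,N-5,\ldots,1,\ -2,-4,\ldots,-N$. The residues $0$ and $h-1$
occur twice, $-1$ does not occur, and every other residue occurs once. Hence
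$\mu_0=-h$, $\mu_t=h+t$ for $1\le t\le h$, and $\mu_t=t-h$ for $h<t<N$. So
$\mu\le0$ implies $f=f_0$. This lift has $c_0=c_1=0$ and $m(f_0)>0$, and is
blocked.

Thus $\mu\ge1$. Removing the second entry of $\pi$ leaves a decreasing
sequence. Deleting token $2$ and applying Lemma~\ref{l.reversing}
and~(\ref{e.disp}), we get
$$
\ell(f)\ge\lfloor(n-2)^2/4\rfloor+|d_2|.
$$
Now $d_2\equiv\delta_2+\binom N2+\mu\pmod n$. For even $n$ we have
$\delta_2\equiv-2$ and $\binom N2\equiv1-h$; for odd $n$ we have
$\delta_2=h-1$ and $\binom N2\equiv1$. In both cases
$d_2\equiv\mu-h-1\pmod n$. As $\mu\ge1$ and $h\le n/2$, this implies
$\mu+|d_2|\ge h+1$. Therefore
$$
m(f)+\ell(f)\ge\binom N2+\left\lfloor\frac{(n-2)^2}4\right\rfloor+h+1=D_n.
\qedhere
$$
\end{proof}

Theorem~\ref{t.directed} follows from Lemmas~\ref{l.upper1}
and~\ref{l.lower1}.\qed

\section{The Undirected Graph: Diameter}

\begin{theorem}\label{t.undirected}
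For every $n\ge7$,
$$
\diam(\Gamma_n)=\frac{n(n-1)}2.
$$
\end{theorem}

\subsection{Proof of Theorem~\ref{t.undirected}}\

A play needs $\sum_i|c_i|$ steps for transport, and possibly some detours to
reach all the tokens. The main point is that detours beyond a certain number
are paid for by a loss of Coxeter length (Lemma~\ref{l.detours}). The upper
bound is then obtained by averaging over rotations. Throughout this section
$$
a:=\lfloor N/2\rfloor,\qquad A:=\lceil N/2\rceil.
$$

\subsubsection{Distance}

Here we regard cells and targets as integers. An interval $I$ of cells is
{\em closed} for $f$ if $0\in I$, $|I|<N$, and the target of $i$ lies in $I$
whenever $\lambda(i)\in I$.

\begin{lemma}\label{l.routing}
For every $f\in\hS_n$ there is a chain of closed intervals
$I_1\subsetneq\cdots\subsetneq I_E$, $E\ge0$, such that
$$
r(f)\le\sum_{i=1}^n|c_i|+2E
$$
and, if $E>0$, some token of nonzero charge starts outside $I_E+N\Z$.
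\end{lemma}

\begin{proof}
On the cycle of cells draw one arc for each token, from its initial cell to its
target. Each cell is the tail of one arc and the head of one arc, except that
$0$ is the tail of two and $m(f)$ is the head of two. So the component of $0$
has an Euler trail starting at $0$, and every other component is a directed
cycle. To {\em serve} a component, carry its tokens in the order of the trail
or cycle, token $i$ making $|c_i|$ steps directly to its target.

Begin by serving the component of $0$. If at some moment the pointer visits a
cell of an unserved cycle, insert the service of that cycle at that moment. The
inserted steps return the pointer to the same cell and move only tokens that
are not moved elsewhere, so the later steps remain legal. Repeat as long as
possible.

If every token of nonzero charge has been served, we have a play. Otherwise the
visited cells form a proper arc of the cycle, which lifts to an interval
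$I\ni0$. Each token starting in $I$ has been carried to its target inside $I$,
so $I$ is closed. Record $I$. At a moment when the pointer is at the right end
of $I$, insert two steps carrying a token to the next cell and back. Then
resume the insertion of cycles. The visited set grows each time, so the process
ends, and the recorded intervals form the required chain.
\end{proof}

Fix $\pi$. For $|t|\le a$ let $f^t$ be the lift given by Claim~\ref{c.lifts},
with the $\kappa_i$ chosen so that
$$
-a\le e_i\le A\qquad(1\le i\le n).
$$
This determines $\kappa$, since $[-a,A]$ has $n$ elements.

\begin{claim}\label{c.balanced}
The charges of $f^t$ satisfy $|c_i|=\|t+\delta_i\|$, unless $N$ is odd and
$t+\delta_i=A$. In that case $|c_i|=\|t+\delta_i\|+1$.
\end{claim}

\begin{proof}
Let $x=t+\delta_i$, so that $|x|\le a+N$. If $-a\le x\le A$ then $c_i=x$. If
$x>A$ then $\kappa_i=1$ and $c_i=x-N\in[1-a,a]$. If $x<-a$ then $\kappa_i=-1$
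and $c_i=x+N\in[-a,A-1]$.
\end{proof}

\begin{lemma}\label{l.detours}
Let $E_t$ be the number of intervals in a chain given by Lemma~\ref{l.routing}
for $f^t$. Then
$$
\ell(f^t)+2E_t\le aA+\max\{a+1-|t|,\,2\}.
$$
\end{lemma}

The proof is given in the Appendix.

\subsubsection{Diameter: Upper Bound}

\begin{lemma}\label{l.upper2}
Let $n\ge7$. Then $|\pi|\le\binom n2$ for every $\pi\in S_n$.
\end{lemma}

\begin{proof}
Put $C_t:=\sum_i|c_i(f^t)|$ and $\Phi_t:=\ell(f^t)+2E_t$. By
Proposition~\ref{p.distance} and Lemma~\ref{l.routing},
$|\pi|\le C_t+\Phi_t$ for all $|t|\le a$. Note that $a\ge3$.

Let $n=2a+1$. Choose $t\in\{1,2\}$ with the parity of $\pi$.
Lemma~\ref{l.detours} gives
$$
\Phi_t\le a^2+a+1-t,\qquad\Phi_{t-a}\le a^2+t+1.
$$
By Observation~\ref{o.parity}, $\Phi_t\equiv t\pmod2$, so the first inequality
is strict. Since $\|x\|+\|x-a\|=a$ for all $x$, Claim~\ref{c.balanced} gives
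$C_t+C_{t-a}=na$. Altogether
$$
2|\pi|\le na+2a^2+a+1=2\binom n2+1.
$$

Let $n=2a+2$. Conjugation by $[n,\ldots,1]$ exchanges $L$ with $R$, fixes $X$,
and negates the multiset of the $\delta_i$. We may thus assume that at most
$a+1$ of the $\delta_i$ are positive. Sum over the $N$ values $|t|\le a$. The
equation $t+\delta_i=A$ has a solution only when $\delta_i>0$, so
Claim~\ref{c.balanced} and Lemma~\ref{l.detours} give
$$
\sum_tC_t\le na(a+1)+(a+1),\qquad\sum_t\Phi_t\le Na(a+1)+(a+1)^2+2.
$$
Adding these, $N|\pi|\le N\binom n2+a+3$, and $a+3<2a+1=N$.
\end{proof}

\subsubsection{Diameter: Lower Bound}

The following bound is due to Antiufeev~\cite{An}. We include a different
proof.

\begin{lemma}\label{l.lower2}
Let $n\ge4$ and $\pi=[n,n-1,\ldots,1]$. Then $|\pi|\ge\binom n2$.
\end{lemma}

\begin{proof}
Consider a play for a lift $f$ of $\pi$, and let $t\equiv m(f)\pmod N$ with
$|t|\le a$. A token starting in cell $x$ ends in cell $t-x$ modulo $N$.
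Reflecting the cycle if necessary, assume $t\ge0$. Such a token makes at least
$\|t-2x\|$ steps, and the sum of these bounds over all tokens is
$$
C=t+\sum_{x\in\Z_N}\|t-2x\|=
\begin{cases}
t+a(a+1),& N\text{ odd},\\
t+a^2,& N\text{ even},\ a\text{ even},\\
t+a^2-(-1)^t,& N\text{ even},\ a\text{ odd}.
\end{cases}
$$

Let $k:=\lfloor(a+1-t)/2\rfloor$, and put $U_j:=[-j,t+j]$ for $0\le j<k$. The
pointer has to leave $U_j$: the token in cell $-j-1$ must move, because
$0<t+2j+2\le a+1<N$. The first step leaving $U_j$ carries a token that started
in $U_j$, and these $k$ steps are distinct.

Suppose that a token is carried in $y\ge1$ of these steps. Let $i$ be minimal
such that its initial cell $x$ lies in $U_i$. Then $i\le k-y$, $t-x\in U_i$,
and $\Delta:=|t-2x|\le t+2i$. The token reaches distance at least $y$ from
$U_i$. So, if its net progress is $t-2x$, it makes at least $\Delta+2y$ steps.
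Otherwise it makes at least $N-\Delta$ steps. This is again at least
$\Delta+2y$, since
$$
2\Delta+2y\le2t+4k-2y\le2a\le N.
$$
Consequently $r(f)\ge C+2k$.

Now $2k=a-t$ if $t\equiv a\pmod2$, and $2k=a-t+1$ otherwise. Also
$\ell(f)\ge aA$, by Lemma~\ref{l.reversing}. For even $N$ we obtain
$\ell(f)+r(f)\ge2a^2+a=\binom n2$ in all cases. For odd $N$ we obtain
$\ell(f)+r(f)\ge2a(a+1)+a=\binom n2-1$. But then every move is an odd
permutation, and $\pi$ has $\binom n2$ inversions, so
$|\pi|\equiv\binom n2\pmod2$.
\end{proof}

Theorem~\ref{t.undirected} follows from Lemmas~\ref{l.upper2}
and~\ref{l.lower2}.\qed

\section{Final Remarks}

The proofs above use no machine computation. The few smaller values of $n$ are
covered by exhaustive search~\cite[A039745, A186783]{OEIS}: the directed
diameters for $n=4,5$ are $6,11$, and the undirected diameters for $n=4,5,6$
are $6,10,15$. Hence the formula of Theorem~\ref{t.directed} holds for all
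$n\ge5$, and that of Theorem~\ref{t.undirected} for all $n\ge4$.

Up to conjugation by $\sigma$, the permutations in Lemmas~\ref{l.lower1}
and~\ref{l.lower2} are taken from the computations reported
in~\cite[A186144]{OEIS} and~\cite{C1}. Those computations also suggest that,
for $n\ge6$, the identity has one antipode in $\Gamma_n$, and one or two in
$\Gamma_n^+$ according as $n$ is even or odd. We have not proved these
uniqueness statements.

\section{Appendix: Proofs of Lemma~\ref{l.upper1} and
Lemma~\ref{l.detours}}\label{s.appendix}

\noindent{\bf Proof of Lemma~\ref{l.upper1}.}
Call $t$ {\em good} if $f_t$ is sortable and $\mu_t+\eps_t\le2-\eta$. We use
Lemma~\ref{l.family} throughout. Since $N\ge5$, its second part implies that
\begin{equation}\label{e.eps}
\eps_t\le w_{t-1}-\eta\qquad\text{whenever }\mu_t\le2.
\end{equation}
Let $p\in[0,N-1]$ minimize $\mu_p$. The $\mu_t$ are distinct integers with sum
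$\binom N2$, so $\mu_p\le0$. Also $w_p\le1$, since otherwise
$\mu_{p+1}<\mu_p$. Hence $\mu_p+\eps_p\le1$, and $p$ is good unless $f_p$ is
blocked. Assume from now on that $f_p$ is blocked. Then every other $f_t$ is
sortable.

\smallskip

\noindent{\bf Case (a).} $w_p=1$.

Then $\mu_{p+1}=\mu_p+1\le1$, and $p+1$ is good by~(\ref{e.eps}).

\smallskip

\noindent{\bf Case (b).} $w_p=0$ and $\mu_p\le1-N$.

Then $\mu_{p+1}=\mu_p+n\le2$, and $p+1$ is good by~(\ref{e.eps}).

\smallskip

\noindent{\bf Case (c).} $\mu_p\ge2-N$, and $\mu_t\le0$ for some $t\ne p$.

If $w_t\ge2$ then $\mu_{t+1}\le1-N<\mu_p$, which is impossible. So
$\eps_t\le w_t\le1$, and $t$ is good.

\smallskip

In the remaining cases $\mu_p\ge2-N$, and $\mu_t\ge1$ for all $t\ne p$. The
numbers $\mu_p+N$ and $\mu_t$ $(t\ne p)$ are then distinct positive integers
with sum $\binom{N+1}2$, so they are $1,\ldots,N$. Recall that
$\mu_{t+1}\equiv\mu_t+1\pmod N$.

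\smallskip

\noindent{\bf Case (d).} $\mu_p+N\ge3$.

There is a $t$ with $\mu_t=1$ and $\mu_{t+1}=2$. Then $w_t=1$, so
$\eps_t\le1$. If $N$ is odd, $t$ is good. If $N$ is even then $\eps_{t+1}\le0$
by~(\ref{e.eps}), while $\eps_t\equiv\eps_{t+1}\pmod2$ by
Observation~\ref{o.parity}. Thus $\eps_t\le0$ or $\eps_{t+1}\le-1$, and one of
$t,t+1$ is good.

\smallskip

\noindent{\bf Case (e).} $\mu_p+N=2$.

Now $(\mu_{p-2},\mu_{p-1},\mu_p,\mu_{p+1})=(N,1,2-N,3)$, so that
$w_{p-2}=w_{p-1}=2$ and $w_p=0$. In $f_p$, therefore, exactly two tokens have
charge $0$ and exactly two have charge $1$. By Lemma~\ref{l.blocked}, some
$p+2$ tokens have total charge $p$. For $p\ge2$ this gives $2+2(p-2)\le p$;
hence $p\le2$. On the other hand $p\equiv\binom N2+2\pmod N$. For even $N\ge6$
this means $p=N/2+2$, a contradiction. So $N$ is odd and $p=2$.

If $v_1\le1$ then $\eps_1\le1$, and $1$ is good. Otherwise two indices satisfy
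$\delta_i=n-2$, which forces $\pi_1=n-1$ and $\pi_2=n$. Consider $f_3$. Since
$v_3\le w_2=0$, all its numbers $e_i$ lie in $[0,N]$; moreover $e_1=e_2=1$. The
element $f_3s_1$ has length $\ell(f_3)+1$, and its displacements are obtained
by replacing $e_1,e_2$ with $2,0$. They still lie in $[-q,N-q]$, so
Lemma~\ref{l.window} gives $\ell(f_3)+1\le\lfloor N^2/4\rfloor$. Thus
$\mu_3+\eps_3\le2$, and $3$ is good.\qed

\bigskip

\noindent{\bf Proof of Lemma~\ref{l.detours}.}
Write $E=E_t$ and $\ell=\ell(f^t)$. Extend $e_i$ periodically and put
$g(i):=i+e_i$. By Claim~\ref{c.lifts}, $g=\rho^{t+nq}f^t$. So $g$ has the same
inversions as $f^t$, and the target of $i$ is $t+\lambda(g(i)-t)$. By
Lemma~\ref{l.window}, every $g'\in\hS_n$ satisfies
\begin{equation}\label{e.window}
\ell(g')\le aA\qquad\text{if }-a\le g'(i)-i\le A\text{ for all }i.
\end{equation}

If $I_k=[x,y]$, let $B_k:=\lambda^{-1}(I_k)=[x,y+1]$ and $b_k:=|B_k|$. The
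integers $j$ with $t+\lambda(j-t)\in I_k$ form an interval, which contains
$g(B_k)$. It has $b_k$ elements if $I_k$ meets $t+N\Z$, and $b_k-1$ elements
otherwise. So $I_k$ meets $t+N\Z$, and this interval equals $g(B_k)$. There are
two possibilities:
\begin{itemize}
\item[(i)] $t\in I_k$, $\ g(B_k)=B_k$, and $b_k\ge|t|+2$;
\item[(ii)] $t\pm N\in I_k$, $\ g(B_k)=B_k\pm1$, and $b_k\ge A+2\ge|t|+2$.
\end{itemize}

Let $Y$ be an interval of fewer than $n$ positions such that $g(Y)$ is an
interval. Denote by $\nu(Y)$ the number of pairs in $Y$ that are not
inversions. To {\em reverse} $Y$ is to replace $g$, on $Y$ and on its
translates, by the decreasing bijection with the same image. This raises the
length by exactly $\nu(Y)$. We claim that
\begin{equation}\label{e.inner}
2k\le b_k-|t|+\nu(B_k)\qquad(1\le k\le E).
\end{equation}
For $k=1$ this follows from $b_1\ge|t|+2$. In passing from $k$ to $k+1$, either
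$b_k$ grows by at least $2$, or a single cell is added. In the latter case the
token in the new cell has that cell as its target. It forms no inversion with
$B_k$, so $\nu$ grows by $b_k\ge2$.

An integer outside $B_k$ {\em crosses} $B_k$ if it forms an inversion with one,
and hence with every, element of $B_k$. This requires $|e_i|\ge b_k+1$ in
case~(i), and $|e_i|\ge b_k\ge A+2$ in case~(ii). Therefore
\begin{equation}\label{e.cross}
\text{nothing crosses $B_k$ if $b_k\ge A$.}
\end{equation}
Let $K_k$ be the interval of $n-b_k$ positions between $B_k$ and $B_k+n$. If
nothing crosses $B_k$ then $g(K_k)$ is the interval between $g(B_k)$ and
$g(B_k)+n$. If in addition $b_E\ge A$, then
\begin{equation}\label{e.outer}
2(E-k)\le\nu(K_k).
\end{equation}
Indeed, nothing crosses $B_E$, so there is no inversion between $K_E$ and
$K_k\setminus K_E$. The latter set has $b_E-b_k\ge E-k$ elements. The former
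has at least two, since it contains a token of nonzero charge, whose target is
another cell between $I_E$ and $I_E+N$.

Let $J$ be the number of indices $k$ with $b_k\le a+1$. For these indices~(i)
holds, and reversing $B_k$ preserves the condition in~(\ref{e.window}).

\smallskip

\noindent{\bf Case (a).} $J=E$.

If $E=0$, apply~(\ref{e.window}) to $g$. Otherwise reverse $B_E$ to get
$\ell+\nu(B_E)\le aA$. By~(\ref{e.inner}), $\ell+2E\le aA+a+1-|t|$.

\smallskip

\noindent{\bf Case (b).} $J<E$, and either $J=0$ or $b_J\le a-1$.

Since $b_{J+1}\ge a+2$, nothing crosses $B_{J+1}$, and $|K_{J+1}|\le A-1\le a$.
The image of $K_{J+1}$ is a translate of it by at most $1$, so reversing
$K_{J+1}$ preserves the condition in~(\ref{e.window}). If $J=0$, this
and~(\ref{e.outer}) give $\ell+2E\le aA+2$. If $J>0$, reverse $B_J$ as well, to
get $\ell+\nu(B_J)+\nu(K_{J+1})\le aA$. By~(\ref{e.inner})
and~(\ref{e.outer}),
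$$
2E=2J+2+2(E-J-1)\le a+1-|t|+\nu(B_J)+\nu(K_{J+1}),
$$
as required.

\smallskip

\noindent{\bf Case (c).} $0<J<E$ and $b:=b_J\in\{a,a+1\}$.

Since $t\in I_J\subset I_{J+1}$, both $B_J$ and $B_{J+1}$ are invariant under
$g$. By~(\ref{e.cross}), an integer crossing $B_J$ lies in $B_{J+1}$. As $g$
permutes this finite interval, equally many integers cross $B_J$ in each
direction. Crossing to the left would require $e_i\le-b-1<-a$. So nothing
crosses $B_J$, and
$$
\ell=\binom b2+\binom{n-b}2-\nu(B_J)-\nu(K_J).
$$
By~(\ref{e.inner}) and~(\ref{e.outer}),
$$
\ell+2E\le\binom b2+\binom{n-b}2+b-|t|.
$$
The sum $\binom b2+\binom{n-b}2+b$ equals $aA+a$ when $(n,b)=(2a+1,a)$, and
equals $aA+a+1$ for the other three pairs $(n,b)$. This completes the
proof.\qed

\end{document}
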